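\documentclass[a4paper]{amsart}

\title{On the Chern classes of generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[english]{babel}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\CH}{CH}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vac}{|0\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
The Chern classes of a generalized Kummer variety of dimension $2m$ generate a
subring of its rational cohomology. We find the minimal generators of this ring
and the degree of its first relation: the Hirzebruch polynomial
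$L_k(c_2,c_4,\ldots,c_{2k})$ vanishes as soon as $2k>m+1$, and there is no
relation in lower degree. The vanishing comes from a closed formula for the
square root of the $L$-class of the Hilbert scheme of points on a K3 or abelian
surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact holomorphic symplectic manifold. Its odd Chern classes
vanish rationally, and the even ones generate the \emph{Chern ring}
$$
R(X)=\bigoplus_{k\geq 0}R^k(X),\qquad R^k(X)\subset H^{4k}(X,\IQ),
$$
which depends only on the deformation type of $X$. We give $c_{2k}$ the
\emph{weight} $k$. The Chern numbers describe this ring in top weight. For the
two series of Beauville \cite{Be}, the Hilbert schemes of points on a K3 surface
and the generalized Kummer varieties, they were studied by
Ellingsrud--G\"ottsche--Lehn \cite{EGL}, Nieper-Wi\ss kirchen \cite{NW1} and
Oberdieck--Song--Voisin \cite{OSV}. Below the top weight, two basic questions
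arise.

\noindent\textbf{Generation problem.} Which Chern classes are needed to generate
$R(X)$?

\noindent\textbf{Independence problem.} In which weight does the first relation
between the Chern classes occur?

For the classes $\kappa_i$ on the moduli space of curves of genus $g$, the
corresponding questions are part of Faber's conjectures \cite{Fa}: the classes
with $i\leq g/3$ generate (Morita \cite{Mo}) and satisfy no relation up to that
degree (Boldsen \cite{Bol}). For Beauville's series, we know of no answer in
arbitrary dimension, proved or conjectured. The available results give ranges
without relations on the Hilbert scheme of $n$ points. Markman's description of
the stable cohomology \cite{Ma} covers the weights $k\leq n/4$, and the range
$k\leq n/3$ can be read from Boissi\`ere's formulas for the affine plane
\cite{B2}.

We solve both problems for the generalized Kummer varieties. Let $L_k$ be
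Hirzebruch's polynomials \cite{Hi}. We evaluate them at the even Chern classes,
rather than at the Pontryagin classes:
$$
L_1=\frac{c_2}{3},\qquad L_2=\frac{7c_4-c_2^2}{45},\qquad
L_3=\frac{62c_6-13c_2c_4+2c_2^3}{945},\qquad\ldots
$$
Our main result is the following (\S\ref{ss:Generation},
\S\ref{ss:Independence}).

\begin{theorem}\label{th:Kummer}
Let $X$ be a deformation of a generalized Kummer variety of dimension
$2m\geq 4$, and set $r:=\lfloor (m+1)/2\rfloor$.
\begin{enumerate}
\item For all $k>r$ we have $L_k(c_2,c_4,\ldots,c_{2k})=0$ in $H^{4k}(X,\IQ)$.
\item For all $k\leq r$ the monomials of weight $k$ in $c_2,c_4,\ldots$ are
linearly independent.
\item If $m$ is even, $L_{r+1}$ is the only relation of weight $r+1$, up to a
scalar.
\end{enumerate}
In particular, $c_2,c_4,\ldots,c_{2r}$ is a minimal system of generators of
$R(X)$, and the first relation between the Chern classes has weight exactly
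$r+1$.
\end{theorem}

For the other series we obtain independence up to the middle cohomology
(\S\ref{ss:Independence}). We do not claim that this range is sharp.

\begin{theorem}\label{th:K3}
Let $X$ be a deformation of the Hilbert scheme of $n$ points on a K3 surface.
For all $k\leq n/2$ the monomials of weight $k$ in $c_2,c_4,\ldots$ are linearly
independent.
\end{theorem}

The relations are deduced from a formula for the square root $\sqrt{L}$ of the
$L$-class in terms of Nakajima's operators (\S\ref{ss:L}).

\begin{theorem}\label{th:L}
Let $S$ be a projective K3 surface or an abelian surface, with Euler class $e$
and diagonal $\Delta\subset S\times S$. Then
$$
\sum_{n\geq 0}\sqrt{L}(S^{[n]})=\exp\left(\sum_{d\text{ odd}}
q_d\Big(\frac{1}{d^2}-\frac{e}{3}\Big)
-\sum_{d\geq 1}\frac{1}{2d}\,q_dq_d\big([\Delta]\big)\right)\vac .
$$
\end{theorem}

Boissi\`ere and Nieper-Wi\ss kirchen \cite{BNW} proved that every multiplicative
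class of the tangent bundle is given by an exponential, with universal constants
indexed by partitions. The constants attached to the unit class and to
partitions with one or two parts were computed in \cite{B2,BNW,NW2}. The point
of Theorem \ref{th:L} is that, for $\sqrt L$, all the constants attached to
longer partitions vanish. We obtain this from an identity of Kawanaka \cite{Ka}
for Schur functions.

\section{Symmetric functions}

\subsection{Partitions and words} (\cite{McD})

For a partition $\lambda$, we write $|\lambda|$ for the sum of its parts,
$l(\lambda)$ for their number and $\lambda!$ for the product of the factorials
of their multiplicities. A cell $\square\in\lambda$ has a hook length
$h(\square)$ and a content $c(\square)$. Let $\Lambda=\IQ[p_1,p_2,\ldots]$ be
the ring of symmetric functions and $s_\lambda$ the Schur functions. By the hook
length formula,
\begin{equation}\label{eq:hook}
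\exp(p_1/u)=\sum_\lambda s_\lambda\prod_{\square\in\lambda}\frac{1}{h(\square)u}.
\end{equation}

A \emph{word} is a finite, possibly empty sequence $K=(i_1,\ldots,i_l)$ of
non-zero integers. We set $l(K):=l$ and $\|K\|^2:=i_1^2+\cdots+i_l^2$, and denote
concatenation by juxtaposition. A word $I$ is \emph{balanced} if it is weakly
decreasing with sum zero; $I!$ is then defined as for partitions.

For $i>0$ let $\alpha_i$ be the multiplication by $p_i$ and
$\alpha_{-i}:=i\,\partial/\partial p_i$, so that
$[\alpha_i,\alpha_j]=-i\delta_{i+j,0}$. For a word $K$ we put
$\alpha_K:=\alpha_{i_1}\cdots\alpha_{i_l}$.

\subsection{Hook length operators} (\cite{LT,N2,OP})

Set $\varsigma(x):=\exp(x/2)-\exp(-x/2)$ and
$B_\lambda(x):=\sum_{\square\in\lambda}\exp(c(\square)x)$. The operator
$$
V(x):=\sum_{I\text{ balanced}}\frac{1}{I!}
\left(\prod_{i\in I}\frac{\varsigma(ix)}{i}\right)\alpha_I
$$
is the constant term of a vertex operator. It is diagonal in the Schur basis
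(Lascoux--Thibon \cite{LT}, Okounkov--Pandharipande \cite[\S 2]{OP}):
\begin{equation}\label{eq:V}
V(x)s_\lambda=\big(1+\varsigma(x)^2B_\lambda(x)\big)s_\lambda.
\end{equation}
Contents and hook lengths are related by
\begin{equation}\label{eq:tangent}
B_\lambda(x)+B_\lambda(-x)+\varsigma(x)^2B_\lambda(x)B_\lambda(-x)
=\sum_{\square\in\lambda}2\cosh\big(h(\square)x\big).
\end{equation}
Both sides are the character of the tangent space of $(\IC^2)^{[n]}$ at the
fixed point $\lambda$, for the torus acting on $\IC^2$ with weights $1$ and $-1$
(\cite[Chapter 5]{N2}).

For a word $K$, define rational numbers $w_g(K)$ by
$$
\frac{1}{\varsigma(x)^2}\prod_{i\in K}\frac{\varsigma(ix)}{i}
=\sum_{g\geq 0}w_g(K)\,x^{l(K)+2g-2}.
$$
Thus $w_0(K)=1$ and $w_1(K)=(\|K\|^2-2)/24$. For $k\geq 1$, let $E_k$ be the set
of triples $(I,J,g)$ where $I$ and $J$ are balanced words, not both empty,
$g\geq 0$ and $l(I)+l(J)+2g=2k+2$. Note that $l(I)$ and $l(J)$ then have the same
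parity.

\begin{lemma}\label{lem:hooks}
For $k\geq 1$ and any partition $\lambda$,
$$
\frac{(2k)!}{2}\sum_{(I,J,g)\in E_k}\frac{(-1)^{l(I)}w_g(IJ)}{I!\,J!}\,
\alpha_{IJ}\,s_\lambda=\left(\sum_{\square\in\lambda}h(\square)^{2k}\right)s_\lambda.
$$
\end{lemma}

\begin{proof}
The sum over $E_k$ is the coefficient of $x^{2k}$ in
$(V(-x)V(x)-1)/\varsigma(x)^2$. By (\ref{eq:V}), the eigenvalue of this series on
$s_\lambda$ is the left side of (\ref{eq:tangent}).
\end{proof}

\subsection{Kawanaka's identity} (\cite{Ka})

\begin{proposition}[Kawanaka]
We have
$$
\sum_\lambda s_\lambda(x_1,x_2,\ldots)\prod_{\square\in\lambda}
\frac{1+q^{h(\square)}}{1-q^{h(\square)}}
=\prod_i\prod_{a\geq 0}\frac{1+x_iq^{a+1}}{1-x_iq^a}\;\prod_{i<j}\frac{1}{1-x_ix_j}.
$$
\end{proposition}

The logarithm of the right side is
$$
\sum_{d\geq 1}\frac{1-(-q)^d}{1-q^d}\,\frac{p_d}{d}
+\sum_{d\geq 1}\frac{p_d^2-p_{2d}}{2d},
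$$
in which the linear terms of even index cancel. In each degree the identity is
one between rational functions of $q$. We may therefore put $q=\exp(-2u)$, and
we get
\begin{equation}\label{eq:Kawanaka}
\sum_\lambda s_\lambda\prod_{\square\in\lambda}\coth\big(h(\square)u\big)
=\exp\left(\sum_{d\text{ odd}}\frac{\coth(du)}{d}\,p_d
+\sum_{d\geq 1}\frac{p_d^2}{2d}\right).
\end{equation}
The case $p_2=p_3=\cdots=0$ is a hook length formula conjectured by Han and
proved in \cite{CLPS}.

\section{Hilbert schemes of points}

From now on, $S$ is a projective K3 surface or an abelian surface, $e=c_2(S)$,
and $\pt$ is the class of a point. Cohomology has rational coefficients.

\subsection{Chern classes} (\cite{Be,Hi})
\label{ss:Chern}

Let $X$ be holomorphic symplectic, with formal Chern roots $\pm x_1,\pm
x_2,\ldots$, so that $c(X)=\prod_i(1-x_i^2)$. We set
$$
\pi_k:=\sum_i x_i^{2k}=\frac{(2k)!}{2}\ch_{2k}(T_X).
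$$
By Newton's formulas, the monomials $\pi_\nu:=\pi_{\nu_1}\pi_{\nu_2}\cdots$ with
$\nu\vdash k$ and the monomials of weight $k$ in the $c_{2j}$ are related by an
invertible universal matrix. The square root of the $L$-class is
\begin{equation}\label{eq:sqrtL}
\sqrt L(X):=\prod_i\frac{x_i}{\tanh x_i}
=\sum_{k\geq 0}(-1)^kL_k(c_2,\ldots,c_{2k})
=\exp\left(\sum_{k\geq 1}\tau_k\pi_k\right).
\end{equation}
Here $\log(x\coth x)=\sum_k\tau_kx^{2k}$. In terms of Bernoulli numbers,
\begin{equation}\label{eq:tau}
\tau_k=\frac{2^{2k}(2^{2k}-2)B_{2k}}{2k\,(2k)!}\neq 0 .
\end{equation}

The Hilbert scheme $S^{[n]}$ is holomorphic symplectic of dimension $2n$. If
$S=A$ is abelian, the \emph{generalized Kummer variety} $\Kum_{n-1}(A)$ is the
fibre over $0$ of the summation map $A^{[n]}\to A$. Translation gives a finite
\'etale covering $A\times\Kum_{n-1}(A)\to A^{[n]}$. The pull-back by this
covering is injective in rational cohomology and $T_A$ is trivial. Hence
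\begin{equation}\label{eq:reduction}
R(\Kum_{n-1}(A))\cong R(A^{[n]}),
\end{equation}
by an isomorphism which preserves the Chern classes.

\subsection{Nakajima's operators} (\cite{Gr,LQW,N1})

The space $\IH:=\bigoplus_{n\geq 0}H^*(S^{[n]})$ carries operators $q_i(\beta)$,
for $i\neq 0$ and $\beta\in H^*(S)$, with supercommutators
$$
[q_i(\beta),q_j(\gamma)]=i\,\delta_{i+j,0}\int_S\beta\gamma .
$$
Our conventions are those of \cite{OSV}. The operator $q_i(\beta)$ adds $i$
points and raises the cohomological degree by $2i-2+\deg\beta$. The operators
with $i<0$ kill the vacuum $\vac\in H^0(S^{[0]})$. Acting on $\vac$ identifies
$\IH$ with the free supercommutative algebra on the spaces $q_i(H^*(S))$, $i>0$.
The sum of the units of all the $H^*(S^{[n]})$ is $\exp(q_1(1))\vac$.

For a word $K=(i_1,\ldots,i_l)$, let $\delta:S\to S^l$ be the diagonal and put
$q_K(\beta):=q_{i_1}\cdots q_{i_l}(\delta_*\beta)$, using the K\"unneth
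decomposition. For the empty word this is the scalar $\int_S\beta$. For even
classes $\beta,\gamma$ we have the following rules (\cite[\S 3]{LQW}):
\begin{align}
[q_K(\beta),q_{K'}(\gamma)]
&=\sum_{a,b}i_a\,\delta_{i_a+j_b,0}\;q_{K_{a,b}}(\beta\gamma),\label{eq:rule1}\\
q_{K(i,j)K'}(\beta)-q_{K(j,i)K'}(\beta)
&=i\,\delta_{i+j,0}\;q_{KK'}(e\beta).\label{eq:rule2}
\end{align}
In (\ref{eq:rule1}), $K=(i_1,i_2,\ldots)$, $K'=(j_1,j_2,\ldots)$, and $K_{a,b}$
is obtained from $K'$ by replacing the letter $j_b$ with the word $K$ deprived
of $i_a$.

\subsection{Multiplication by the Chern character} (\cite{LQW,OSV})

Let $Z\subset S^{[n]}\times S$ be the universal subscheme. Denote by
$G_d(\beta)$ the cup product with the direct image on $S^{[n]}$ of
$\ch_d(\mathcal O_Z-\mathcal O_{S^{[n]}\times S})\cdot\beta$. We use the two
formulas below in the form stated in \cite[\S 3.2]{OSV}. The first is due to
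Li--Qin--Wang \cite[Theorem 4.6]{LQW}. The second comes from the description of
the tangent bundle in \cite[Proposition 2.2]{EGL}.

\begin{proposition}
With sums over balanced words $I$, we have
$$
G_d(\beta)=-\sum_{l(I)=d}\frac{q_I(\beta)}{I!}
+\sum_{l(I)=d-2}\frac{\|I\|^2}{24}\,\frac{q_I(e\beta)}{I!}.
$$
For $k\geq 1$, the cup product with $\ch_k(T_{S^{[n]}})$ is the operator
$$
\sum_{i+j=k+2}(-1)^{j+1}G_iG_j([\Delta])
+\frac{\int_Se}{12}\sum_{i+j=k}(-1)^{j+1}G_i(\pt)G_j(\pt).
$$
\end{proposition}

We insert the first formula in the second. Since $e^2=0$ and
$\delta_*e=(\int_Se)\,\pt\otimes\pt$ on $S\times S$, the cup product with $\pi_k$
is the operator
\begin{equation}\label{eq:pi}
\frac{(2k)!}{2}\sum_{(I,J,g)\in E_k}
\frac{(-1)^{l(I)+g+1}w_g(IJ)}{I!\,J!}\;q_{IJ}(e^g).
\end{equation}

\section{Multiplicative classes of the tangent bundle}

\subsection{The universal constants}\text{}

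Let $t_1,t_2,\ldots$ be indeterminates, with $t_k$ of weight $k$.

\begin{theorem}\label{th:universal}
There are unique polynomials $a_{\lambda,g}\in\IQ[t]$, indexed by the non-empty
partitions $\lambda$ and the integers $g\geq 0$, such that
\begin{multline}\label{eq:model}
\sum_\lambda s_\lambda\prod_{\square\in\lambda}
\frac{\exp\left(\sum_kt_k(h(\square)u)^{2k}\right)}{h(\square)u}\\
=\exp\left(\sum_{\lambda,g}(-1)^{l(\lambda)+g-1}a_{\lambda,g}\,
u^{l(\lambda)+2g-2}\,p_\lambda\right).
\end{multline}
The polynomial $a_{\lambda,g}$ is homogeneous of weight
$(|\lambda|+l(\lambda))/2+g-1$, and it is zero if this is not an integer.
Moreover,
\begin{equation}\label{eq:surface}
\sum_{n\geq 0}\exp\left(\sum_kt_k\pi_k(S^{[n]})\right)
=\exp\left(\sum_{\lambda,g}a_{\lambda,g}\,q_\lambda(e^g)\right)\vac .
\end{equation}
\end{theorem}

\begin{proof}
We perform one formal computation and read it in two spaces. Let $\fg$ be the
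$\IQ$-vector space with a basis of symbols $\langle K,g\rangle$, for all words
$K$ and all $g\geq 0$. We realize the symbols as operators on $\IH$ and on
$\Lambda[u,u^{-1}]$ by
$$
\rho_S\langle K,g\rangle:=q_K(e^g),\qquad
\rho_\Lambda\langle K,g\rangle:=(-1)^{l(K)+g-1}u^{l(K)+2g-2}\alpha_K .
$$
The vacuum of the second space is $\vac=1$. The relations
$[\alpha_i,\alpha_j]=-i\delta_{i+j,0}$ show that (\ref{eq:rule1}) and
(\ref{eq:rule2}) remain true when each $q_K(e^g)$ is replaced by
$\rho_\Lambda\langle K,g\rangle$. Below, $\rho$ stands for either realization.

The right side of (\ref{eq:rule1}) defines a bilinear operation $[-,-]$ on $\fg$
with $\rho[Y,Y']=[\rho Y,\rho Y']$. Let $\fg_+\subset\fg$ be spanned by the
$\langle\lambda,g\rangle$ with $\lambda$ a partition, possibly empty. The
operators in $\rho(\fg_+)$ commute with each other. Given a symbol, sort its word
in decreasing order by means of (\ref{eq:rule2}), treat the shorter words which
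appear in the same way, and discard the sorted words ending with a negative
letter. Fixing one such procedure, we get a linear map $N:\fg\to\fg_+$ with
$\rho(Y)\vac=\rho(NY)\vac$ in both realizations.

Fix an integer $n_0$ and define
$$
Y:=\sum_{k\geq 1}t_k\frac{(2k)!}{2}\sum_{(I,J,g)}
\frac{(-1)^{l(I)+g+1}w_g(IJ)}{I!\,J!}\,\langle IJ,g\rangle ,
$$
where the inner sum runs over the finitely many triples in $E_k$ such that, in
each of $I$ and $J$, the positive letters have sum at most $n_0$. The operator
$\rho(Y)$ preserves the grading by $n$ (the number of points, respectively the
degree in $\Lambda$), and the omitted triples act by zero for $n\leq n_0$. In
this range, $\rho_S(Y)$ is the cup product with $\sum_kt_k\pi_k$ by
(\ref{eq:pi}), and $\rho_\Lambda(Y)$ multiplies $s_\lambda$ by
$\sum_k\sum_\square t_k(h(\square)u)^{2k}$ by Lemma \ref{lem:hooks}. Put
$F_0:=\langle(1),0\rangle$. Using (\ref{eq:hook}), we see that for $n\leq n_0$ the
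left sides of (\ref{eq:model}) and (\ref{eq:surface}) are the two realizations of
$\exp(\rho Y)\exp(\rho F_0)\vac$.

For $F\in\fg_+[[t]]$ with constant term $F_0$, set
$$
Y_F:=N\left(Y+[Y,F]+\frac{1}{2!}[[Y,F],F]+\cdots\right)\in\fg_+[[t]].
$$
Each bracket with $F$ removes a negative letter, so the sum is finite on the
coefficient of each monomial in $t$. Conjugating $\rho(Y)$ by $\exp(\rho F)$, we
obtain
$$
\rho(Y)\exp(\rho F)\vac=\rho(Y_F)\exp(\rho F)\vac .
$$
Now solve $dF/dz=Y_F$ with $F(0)=F_0$, recursively in powers of $z$. The
coefficient of $z^j$ only involves products of $j$ of the $t_k$, so $F(1)$ is
defined. By the last identity, the vector $\xi(z):=\exp(\rho F(z))\vac$ satisfies
$d\xi/dz=\rho(Y)\xi$. Therefore
$$
\exp(\rho Y)\exp(\rho F_0)\vac=\exp(\rho F(1))\vac .
$$

Take $\rho=\rho_\Lambda$ and pass to logarithms. The monomials
$u^{l(\lambda)+2g-2}p_\lambda$ are pairwise distinct. Hence, for $|\lambda|\leq
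n_0$, the coefficient $a_{\lambda,g}$ of $\langle\lambda,g\rangle$ in $F(1)$ is
determined by the left side of (\ref{eq:model}). In particular it does not depend
on $n_0$, and it vanishes if $\lambda$ is empty. This proves (\ref{eq:model}) and
the uniqueness, and $\rho=\rho_S$ gives (\ref{eq:surface}). Finally, the left
side of (\ref{eq:model}) is invariant under $u\mapsto cu$, $p_i\mapsto c^ip_i$,
$t_k\mapsto c^{-2k}t_k$. This gives the homogeneity of $a_{\lambda,g}$, which is
therefore a polynomial.
\end{proof}

\begin{remark}
The existence of an expansion \emph{(\ref{eq:surface})} is the theorem of
\cite{BNW}; we need its identification with \emph{(\ref{eq:model})}. The left
side of \emph{(\ref{eq:model})} is the sum over torus fixed points, written with
Schur functions as in Vasserot \cite{Va}, by which Boissi\`ere \cite{B1} computes
characteristic classes on $(\IC^2)^{[n]}$. Transferring computations between the
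symmetric groups and surfaces with trivial canonical class goes back to
Lehn--Sorger \cite{LS}.
\end{remark}

From now on we write $a_\lambda:=a_{\lambda,0}$.

\begin{lemma}\label{lem:linear}
The coefficient of $t_k$ in $a_{(k,k)}$ is non-zero for $k\geq 1$. The
coefficient of $t_k$ in $a_{(2k-3,1,1)}$ is non-zero for $k\geq 2$.
\end{lemma}

\begin{proof}
The part of $F(1)$ which is linear in $t$ is $Y_{F_0}$. A bracket with $F_0$
removes one letter $-1$, with a factor $-1$, and every correction term in
(\ref{eq:rule2}) increases $g$. So a symbol $\langle\lambda,0\rangle$ only arises
from triples $(I,J,0)$ whose negative letters all equal $-1$, by removing all
these letters. Such a triple is given by the partitions $\mu$ and $\mu'$ formed by
the positive letters of $I$ and $J$. For $|\lambda|+l(\lambda)=2k+2$, the
coefficient of $t_k$ in $a_\lambda$ is thus
$$
(-1)^{|\lambda|+1}\frac{(2k)!}{2}\sum_{\mu\cup\mu'=\lambda}
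\frac{(-1)^{|\mu|+l(\mu)}}{\mu!\,\mu'!\,|\mu|!\,|\mu'|!}.
$$
For $\lambda=(k,k)$ this is $\frac12\big((-1)^k\binom{2k}{k}-1\big)\neq 0$. If all
the parts of $\lambda$ are odd, then $|\mu|+l(\mu)$ is even and all the terms of
the sum are positive.
\end{proof}

\subsection{The square root of the $L$-class}\text{}
\label{ss:L}

\begin{proof}[Proof of Theorem \ref{th:L}]
Put $t_k=\tau_k$ in Theorem \ref{th:universal}. By (\ref{eq:sqrtL}), the left side
of (\ref{eq:surface}) becomes $\sum_n\sqrt L(S^{[n]})$. The left side of
(\ref{eq:model}) becomes that of (\ref{eq:Kawanaka}). We compare the right sides,
using
$$
\frac{\coth(du)}{d}=\frac{1}{d^2}u^{-1}+\frac13u+O(u^3).
$$
We find $a_{(d),0}=1/d^2$ and $a_{(d),1}=-1/3$ for $d$ odd, and
$a_{(d,d),0}=-1/(2d)$ for all $d$. The other $a_{\lambda,g}$ with $g\leq 1$ are
zero. Those with $g\geq 2$ do not contribute to (\ref{eq:surface}), because
$e^2=0$.
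\end{proof}

\section{Generators and relations}

By deformation invariance and (\ref{eq:reduction}), it is enough to prove Theorem
\ref{th:Kummer} for $A^{[n]}$, where $A$ is an abelian surface, $n=m+1$ and
$r=\lfloor n/2\rfloor$, and Theorem \ref{th:K3} for the Hilbert scheme of a
projective K3 surface.

\subsection{Generation problem}\text{}
\label{ss:Generation}

\begin{proposition}\label{prop:vanishing}
If $2k>n$, then $L_k(c_2,\ldots,c_{2k})=0$ in $H^{4k}(A^{[n]})$. The ring
$R(A^{[n]})$ is generated by the $c_{2k}$ with $2k\leq n$.
\end{proposition}

\begin{proof}
On $A$ we have $e=0$, so the exponential in Theorem \ref{th:L} only contains two
kinds of operators. The operator $q_d(1)$ adds $d$ points and has cohomological
degree $2d-2$. The operator $q_dq_d([\Delta])$ adds $2d$ points and has degree
$4d$. In both cases the degree is at most twice the number of points. Hence
$\sqrt L(A^{[n]})$ has no component of degree $4k>2n$, which is the first
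assertion.

By (\ref{eq:sqrtL}), $(-1)^kL_k$ is the sum of $\tau_k\pi_k$ and a polynomial in
$\pi_1,\ldots,\pi_{k-1}$. By (\ref{eq:tau}) and induction on $k$, every $\pi_k$ is
then a polynomial in $\pi_1,\ldots,\pi_r$, hence in $c_2,\ldots,c_{2r}$.
\end{proof}

\subsection{Independence problem}\text{}
\label{ss:Independence}

Let $\IQ[t]_k$ be the space of homogeneous polynomials of weight $k$. Its
dimension is the number $p(k)$ of partitions of $k$. The component of
(\ref{eq:surface}) in $H^{4k}(S^{[n]})$ is $\sum_{\nu\vdash k}t_\nu\pi_\nu/\nu!$,
where $t_\nu:=t_{\nu_1}t_{\nu_2}\cdots$. Applying to it all the linear forms on
$H^{4k}(S^{[n]})$, we get a subspace $W_{n,k}\subset\IQ[t]_k$ with
$$
\dim W_{n,k}=\dim R^k(S^{[n]}).
$$

We construct linear forms as follows. Let $C$ be a supercommutative $\IQ$-algebra
and let $\gamma_1,\gamma_2,\ldots$ be even elements of $H^{>0}(S)\otimes C$. Since
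$\IH$ is a free supercommutative algebra, there is an algebra homomorphism
$\varepsilon:\IH\to C$ sending $q_i(\beta)\vac$ to $\int_S\beta\gamma_i$. The
projection formula for the diagonal gives
\begin{equation}\label{eq:epsilon}
\varepsilon\big(q_\lambda(e^g)\vac\big)=\int_Se^g\,\gamma_{\lambda_1}\gamma_{\lambda_2}\cdots,
\end{equation}
which is zero for $g\geq 1$ and $\lambda$ non-empty.

\begin{proposition}\label{prop:independence}
If $2k\leq n$, then $\dim R^k(S^{[n]})=p(k)$.
\end{proposition}

\begin{proof}
Choose $\omega\in H^2(S)$ with $\kappa:=\int_S\omega^2\neq 0$. Take
$C=\IQ[y,z_1,z_2,\ldots]$, $\gamma_1=y\,\pt+z_1\omega$ and $\gamma_i=z_i\omega$
for $i\geq 2$. By (\ref{eq:epsilon}), the image of (\ref{eq:surface}) under
$\varepsilon$ is
$$
\exp(y)\,\Phi,\qquad
\Phi:=\exp\left(\kappa\sum_{i\geq j\geq 1}a_{(i,j)}z_iz_j\right).
$$
Here $y$ accounts for one point and $z_i$ for $i$ points. For a partition $\nu$,
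let $Q_\nu\in\IQ[t]$ be the coefficient of $z_{\nu_1}^2z_{\nu_2}^2\cdots$ in
$\Phi$. As $a_{(i,j)}$ has weight $(i+j)/2$, the polynomial $Q_\nu$ has weight
$|\nu|$. For $\nu\vdash k$, extracting the coefficient of
$y^{n-2k}z_{\nu_1}^2z_{\nu_2}^2\cdots$ shows that $Q_\nu\in W_{n,k}$. The next
lemma then gives $W_{n,k}=\IQ[t]_k$.

\begin{lemma}\label{lem:basis}
For every $k\geq 0$, the polynomials $Q_\nu$ with $\nu\vdash k$ form a basis of
$\IQ[t]_k$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $l=l(\nu)$. The polynomial $Q_\nu$ is a combination, with non-zero
coefficients, of the products $a_{(i_1,j_1)}\cdots a_{(i_l,j_l)}$, one for each way
of dividing the multiset $\{\nu_1,\nu_1,\ldots,\nu_l,\nu_l\}$ into $l$ pairs. Each
$a_{(i,j)}$ is zero if $i+j$ is odd. Otherwise it has no constant term and its
linear term is a multiple of $t_{(i+j)/2}$. So a monomial $t_\mu$ occurring in
$Q_\nu$ has $l(\mu)\geq l$. If $l(\mu)=l$, the parts of $\mu$ are the averages of
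the pairs, and
$$
\sum_b\mu_b^2=\sum_b\Big(\frac{i_b+j_b}{2}\Big)^2
\leq\sum_b\frac{i_b^2+j_b^2}{2}=\sum_b\nu_b^2.
$$
Equality holds only for the division into the pairs $(\nu_b,\nu_b)$. By Lemma
\ref{lem:linear}, this division contributes $t_\nu$ with a non-zero coefficient.
Order the partitions of $k$ by increasing length, and those of equal length by
decreasing sum of squares. The matrix of the $Q_\nu$ in the basis of the $t_\mu$
is then triangular, with non-zero diagonal.
\end{proof}

This ends the proof of the proposition.
\end{proof}

For an abelian surface, the odd cohomology allows us to go one step further.

\begin{proposition}\label{prop:unique}
If $n=2k-1$ with $k\geq 2$, then $\dim R^k(A^{[n]})=p(k)-1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:vanishing}, the dimension is at most $p(k)-1$. Let
$\beta_1,\ldots,\beta_4$ be a basis of $H^1(A)$ and set
$\omega:=\beta_1\beta_3+\beta_2\beta_4$ and $\eta:=\beta_3\beta_4$. Up to the order
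of the factors, the only non-zero products of degree $4$ in
$\beta_1,\beta_2,\omega,\eta$ are $\omega^2$ and $\beta_1\beta_2\eta$. Let $C$ be
the free supercommutative algebra on even variables $z_i,v_i$ and odd variables
$\theta_1,\theta_2$. Take
$$
\gamma_1=z_1\omega+v_1\eta+\beta_1\theta_1+\beta_2\theta_2,\qquad
\gamma_i=z_i\omega+v_i\eta\quad(i\geq 2).
$$
By (\ref{eq:epsilon}), the image of (\ref{eq:surface}) is
$$
\left(1+\theta_1\theta_2\sum_{i\geq 1}\kappa_i\,a_{(i,1,1)}v_i\right)\Phi
$$
with non-zero rational numbers $\kappa_i$.

Put $b_1:=t_1$ and $b_j:=a_{(2j-3,1,1)}$ for $j\geq 2$. Then $b_j$ has weight $j$,
and by Lemma \ref{lem:linear} the $b_j$ freely generate $\IQ[t]$. Let $2\leq j\leq
k$ and $\nu\vdash k-j$. The monomial
$\theta_1\theta_2v_{2j-3}z_{\nu_1}^2z_{\nu_2}^2\cdots$ accounts for
$(2j-1)+2(k-j)=n$ points, so $b_jQ_\nu\in W_{n,k}$. By Lemma \ref{lem:basis},
$W_{n,k}$ contains the part of weight $k$ of the ideal $(b_2,b_3,\ldots)$, which
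has codimension one in $\IQ[t]_k$.
\end{proof}

Propositions \ref{prop:vanishing}, \ref{prop:independence} and \ref{prop:unique}
give the three parts of Theorem \ref{th:Kummer}. The generators
$c_2,\ldots,c_{2r}$ are minimal because there is no relation in weight at most
$r$. Theorem \ref{th:K3} is Proposition \ref{prop:independence} for a K3 surface.

\subsection{Conclusion}\text{}

$\bullet$ Fu \cite{Fu} proved that the cycle class map is injective on the
subalgebra of $\CH^*(\Kum_m(A))_\IQ$ generated by the divisors and the Chern
classes. Theorem \ref{th:Kummer} therefore also holds in the rational Chow ring of
$\Kum_m(A)$.

$\bullet$ Multiplying the relations by Chern classes of complementary weight gives
linear relations between Chern numbers. They can be compared with the table of
\cite{NW1}. For $L_2$ on $\Kum_2$, $L_3$ on $\Kum_3$ and $c_2L_3$ on $\Kum_4$ they
read
\begin{gather*}
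7\cdot 108-756=0,\\
62\cdot 448-13\cdot 6784+2\cdot 30208=0,\\
62\cdot 37500-13\cdot 405000+2\cdot 1470000=0.
\end{gather*}

$\bullet$ The relations do not carry over to a K3 surface $S$. In Theorem
\ref{th:L}, only the operator $q_1(-e/3)$ contributes to the top degree, so that
$$
\int_{S^{[n]}}L_n(c_2,c_4,\ldots,c_{2n})=\frac{8^n}{n!}.
$$
For this series, the generation problem and the exact weight of the first relation
remain open. For the generalized Kummer varieties, we have not determined the whole
ideal of relations.

\end{document}
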